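\documentclass[pre,nofootinbib,letterpaper]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Lifetime of the Metastable Phase in a Nonequilibrium Ising Ferromagnet:\\ Exact Weak--Noise Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the metastable lifetime $\tau$ of a square--lattice Ising ferromagnet whose dynamics at temperature $T$ is perturbed by random spin flips at rate $p$. This model violates detailed balance, and its lifetime has been described by a postulated droplet free energy with a fitted coefficient. We prove an explicit formula for $\ln\tau$ which holds from systems of about twice the critical droplet size up to the infinite lattice. Its relative error vanishes as $T,p\to0$, both at fixed field $h$ and for subexponentially small fields. It follows that: (\textit{i}) heating lengthens the lifetime by a power of $1/p$ if and only if $|h|<1$; (\textit{ii}) in weak fields the lifetime peaks at $T\simeq4\sqrt2/\ln(1/p)$; and (\textit{iii}) in weak fields and for $T\ln(1/p)\le4$, the barrier is one half of the value given by the balance of surface and bulk terms. The reduction occurs because one random flip can add two layers to a droplet. The proof covers a class of attractive nearest--neighbor dynamics and needs no information on their stationary states.
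\end{abstract}

\maketitle

\section{Introduction}

A supersaturated vapor, or a magnet in a reversed field, leaves its metastable state when a large enough droplet of the stable phase appears. Under detailed balance, the waiting time is governed by the free energy of that droplet. Driven systems lack this guide, and two difficulties arise. Their stationary distribution is unknown, so that the weight of a droplet cannot be read from it. Moreover, a droplet need not form along the time reverse of the path by which it dissolves.

The reversible two--dimensional Ising model is well understood. Its low--temperature lifetime was found by Neves and Schonmann in a fixed volume \cite{NS}, and by Dehghanpour and Schonmann on the infinite lattice \cite{DS}. Cerf and Manzo treated exponentially large boxes and higher dimensions \cite{CM}, and Schonmann and Shlosman the weak--field limit at fixed temperature \cite{SS}. These works rely on the Gibbs measure. Without reversibility, there are sharp results for growth models in which no spin ever flips back \cite{KS,BGMRS}, and general exit theories that leave the barrier of each model to be computed \cite{OS,FMNS}. Recent nonequilibrium nucleation theories \cite{NNT,LBS} obtain barriers for continuum fields by perturbation methods.

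A simple lattice model of the driven case was studied by Hurtado, Marro and Garrido (HMG) \cite{HMG,HMG2}, who added random spin flips to the thermal dynamics. Their simulations show that heating can make the metastable state live longer. They explained this by inserting an approximate nonequilibrium surface tension \cite{HGM} into classical nucleation theory, with the barrier multiplied by an adjustable factor $\gamma$. We know of no derivation of this barrier from the microscopic rates, and of no proof of the effect.

Here we provide both for weak noise. The result, eq.~(\ref{main}), contains no adjustable parameter and covers the single--droplet and multi--droplet regimes \cite{Rikvold} at once. It confirms the stabilization by heating. It also shows that no constant $\gamma$ is correct: in weak fields this factor runs from $1/2$ to $1$ as a function of $T\ln(1/p)$.

Several tools are borrowed. The merging of rectangles and the extraction of a cluster of intermediate size come from Aizenman and Lebowitz \cite{AL}, and the competition between erosion and growth of a row from Ref.~\cite{NS}. Chronological paths and the square--root law for the wall velocity come from Kesten and Schonmann \cite{KS}. Space--time clusters, their analysis in slabs, and the infection of overlapping boxes follow Refs.~\cite{DS,CM}. That intermediate long--lived states accelerate a transition driven by uniform noise is Ellison's step--by--step principle \cite{Ellison}. What we add is the barrier itself, a supermartingale which replaces the Gibbs estimates, and a control of rounded droplets which is uniform in the field.

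The dynamics is defined in \S\ref{model}. In \S\ref{result} we state the result and work out its consequences. The lower and upper bounds on the lifetime are proved in \S\ref{lower} and \S\ref{upper}, and \S\ref{conc} concludes. Three appendices supply the estimates on a single droplet.

\section{The Model\label{model}}

Spins $s_i=\pm1$ lie on a periodic square lattice of side $L$, or on $\mathbb Z^2$ if $L=\infty$. The energy is $\mathcal H=-\sum_{\langle ij\rangle}s_is_j-h\sum_is_i$, with $-2<h<0$. Each spin flips in continuous time at rate $p+(1-p)\Psi(\beta\Delta\mathcal H_i)$. Here $0\le p<1$, $\beta=1/T$, $\Delta\mathcal H_i$ is the energy change, and $\Psi(x)$ is either $1/(1+e^x)$ (Glauber) or $\min(1,e^{-x})$ (Metropolis). All spins are initially up. The lifetime $\tau$ is the mean of the first time at which the magnetization is nonpositive. For $L=\infty$ it is the first time at which $\langle s_0\rangle\le0$.

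Call a site \emph{occupied} if its spin is down, and let $\eta_t$ be the occupied set. A site with $n$ occupied neighbors becomes occupied (a birth) at rate $b_n$, and vacant (a death) at rate $d_n$, where
\begin{equation}
b_n=p+(1-p)\Psi\big(\beta(8-4n-2|h|)\big),\qquad
d_n=p+(1-p)\Psi\big(-\beta(8-4n-2|h|)\big).\label{rates}
\end{equation}
The proof uses only the following properties, for a fixed $\nu\ge1$:
\begin{equation}
\begin{gathered}
b_0\le\dots\le b_4\le1,\qquad 1\ge d_0\ge\dots\ge d_4,\\
b_2,d_1\ge\tfrac12,\qquad d_2<b_2,\qquad d_3\le b_1,\qquad b_0,d_4\ge b_1^\nu>0 .
\end{gathered}\label{hyp}
\end{equation}
For the rates (\ref{rates}) only the last one needs a comment. If $|h|\le h_0<2$, then $b_0\ge d_4\ge\frac12\max(p,e^{-12\beta})$ and $b_1\le2\max(p,e^{-(4-2h_0)\beta})$. Hence $\nu=1+12/(2-h_0)$ works whenever $b_1\le1/2$.

We use the graphical construction \cite{Liggett}. Each site carries independent Poisson processes of birth marks and death marks, both of rate one, and each mark has an independent label uniform in $[0,1]$. A birth mark takes effect if its label is at most the current $b_n$, and a death mark if its label is at most $d_n$. A birth mark is \emph{slow} if its label is at most $b_1$, and \emph{spontaneous} if it is at most $b_0$. A death mark with label at most $d_3$ is a \emph{defect}. Thus a birth with fewer than two occupied neighbors needs a slow mark, and a death with more than two needs a defect.

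The process restricted to a set $Q$, with all other sites kept vacant, is written $\eta^Q$. By (\ref{hyp}), it increases with $Q$ and with the initial set. The latter is empty unless otherwise stated.

\section{Nonequilibrium Barrier and Lifetime\label{result}}

\subsection{The Main Result}

Only three combinations of the rates matter:
\begin{equation}
A=\ln(1/b_0),\qquad B=\ln(1/b_1),\qquad E=\ln(b_2/d_2).
\end{equation}
We define the critical size $K=\lceil B/E\rceil$ and the barrier
\begin{equation}
G=A+\sum_{k=0}^{K-1}g_k,\qquad g_k=\min\{A-kE,\;2(B-kE)\}.\label{G}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{There are constants $c,C>0$, depending only on $\nu$, with the following property. If the rates obey (\ref{hyp}), $B\ge1$ and $\ln G\le cB$, then for all $2K+4\le L\le\infty$,}
\begin{equation}
\left|\,\ln\tau-\max\left\{G-2\ln L,\ \frac{G+B}{3}\right\}\right|\le CK\ln G.\label{main}
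\end{equation}

\medskip
Eq.~(\ref{G}) may be read as follows. A droplet whose shorter side is $k+1$ keeps its outer rows for a time of about $e^{kE}$. In that time it gains one layer with probability $e^{kE-B}$, through a flip next to it. It gains two layers with probability $e^{kE-A}$, through a single flip at lattice distance two. The cheaper way of gaining two layers costs $g_k$. In equilibrium at low $T$ this is always the first way. When the random flips dominate, $A\simeq B$ and the second way wins.

We write $\ln\tau_*$ for the maximum in (\ref{main}). The definitions give
\begin{equation}
G\ge2B,\qquad \tfrac12KB\le G\le(\nu+2)KB,\qquad B/K\le E\le\nu B.\label{elem}
\end{equation}
The relative error in (\ref{main}) is therefore $O(B^{-1}\ln G)$. The two terms of the maximum cross at $\ln L=G/3-B/6$, which locates the dynamic spinodal.

\subsection{Noise--Enhanced Stability}

For the rates (\ref{rates}),
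\[
A=\min\{\ln(1/p),\beta(8-2|h|)\}+O(1),\qquad B=\min\{\ln(1/p),\beta(4-2|h|)\}+O(1).
\]
With $q=e^{-2\beta|h|}$, one has $e^{-E}=(p+q)/(1+pq)$ for the Glauber rule and $e^{-E}=p+(1-p)q$ for the Metropolis rule. In both cases $E=(1+o(1))\min\{\ln(1/p),2\beta|h|\}$ as $p\to0$.

Fix $h$, and let $T,p\to0$ with $T\ln(1/p)\to\kappa\in(0,\infty]$. Then $K$ stays bounded, so that (\ref{main}) determines $\tau$ up to a power of $\beta$. Put $\bar A=\min(\kappa,8-2|h|)$ and $\bar B=\min(\kappa,4-2|h|)$. We obtain
\begin{equation}
TG\to\Gamma=\bar A+\sum_{k\ge0}\Big[\min\big\{\bar A-2k|h|,\ 2(\bar B-2k|h|)\big\}\Big]_+ .\label{Gamma}
\end{equation}
(For $\kappa<2|h|$ one has $TE\to\kappa$, but then only $k=0$ contributes.) Hence $T\ln\tau\to\Gamma$ for fixed $L\ge8+4/|h|$, and $T\ln\tau\to(\Gamma+\bar B)/3$ for $L=\infty$.

For $\kappa\ge8-2|h|$, eq.~(\ref{Gamma}) sums to $8l-2|h|(l^2-l+1)$ with $l=\lceil2/|h|\rceil$. These are the equilibrium laws of Refs.~\cite{NS,DS}. At the other extreme, $T=0$, one has $G=2\ln(1/p)$. Up to logarithmic factors, $\tau$ is then $p^{-2}$ for fixed $L$ and $p^{-1}$ for $L=\infty$.

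Temperatures are compared at equal $p$ by writing, for fixed $L$, $\tau=p^{-\Gamma/\kappa+o(1)}$. Let $|h|<1$. Then
\begin{equation}
\frac{\Gamma}{\kappa}=2+\sum_{k\ge1}\left[1-\frac{2k|h|}{\kappa}\right]_+\qquad\text{for }\kappa\le4-2|h|.
\end{equation}
This equals $2$ up to $\kappa=2|h|$ and then increases strictly. For $\kappa\ge4-2|h|$, $\Gamma$ is concave and bounded. The sets on which $\Gamma/\kappa$ exceeds a given level are thus intervals, and $\Gamma/\kappa\to0$ as $\kappa\to\infty$. So the exponent first rises and then falls with temperature, which proves noise--enhanced stability. For example, at $|h|=1/2$ the lifetime rises from $p^{-2}$ to a maximum $p^{-13/4}$ at $\kappa=4$.

For $1\le|h|<2$, on the other hand, $\Gamma=\bar A+\min(\bar A,2\bar B)$ is concave for all $\kappa\ge0$ and vanishes at zero. Then $\Gamma/\kappa$ never increases. The same arguments apply to $(\Gamma+\bar B)/3$, that is, to the infinite lattice.

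\subsection{Weak Fields and the Effective Free Energy}

Now let $h\to0$ as well, subject only to $T\ln(1/|h|)\to0$. The field may thus be much smaller than $T$. One still has $\ln G=o(B)$, and (\ref{G}) is a Riemann sum:
\begin{equation}
T|h|\,G\to F(\kappa)=\frac12\int_0^{\bar B}\min\{\bar A-x,2(\bar B-x)\}\,dx=
\begin{cases}
\kappa^2/4,&\kappa\le4,\\
8-(8-\kappa)^2/4,&4\le\kappa\le8,\\
8,&\kappa\ge8,
\end{cases}\label{F}
\end{equation}
where now $\bar A=\min(\kappa,8)$ and $\bar B=\min(\kappa,4)$. The ratio $F(\kappa)/\kappa$ has its unique maximum, $4-2\sqrt2$, at $\kappa=4\sqrt2$. In this scaling regime the lifetime therefore peaks at
\begin{equation}
T_{\max}\simeq\frac{4\sqrt2}{\ln(1/p)},\qquad \ln\tau_{\max}\simeq\frac{4-2\sqrt2}{|h|}\,\ln\frac1p ,
\end{equation}
when $\ln L=o(G)$. For $L=\infty$, $T_{\max}$ is the same and $\ln\tau_{\max}$ is divided by three.

The HMG ansatz \cite{HMG} gives a critical diameter $\sigma_0/(m_0|h|)$ and a barrier $\gamma\Omega\sigma_0^2/(2m_0|h|T)$. Here $\sigma_0$ is the surface tension, $m_0$ the spontaneous magnetization and $\Omega$ a form factor. Take the weak--noise values $m_0=1$, $\Omega=4$ (a square) and $\sigma_0=\bar B/2$. The last one joins their low--temperature expression, $\sigma_0\approx T\ln[(1-\sqrt p)/(p+\sqrt p)]\to\kappa/2$, to the equilibrium value $2$. The critical diameter then agrees with $K$ to leading order. The barrier agrees with (\ref{F}) only if
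\begin{equation}
\gamma=\tfrac12\quad(\kappa\le4),\qquad \gamma=1-\tfrac1{32}(8-\kappa)^2\quad(4\le\kappa\le8),\qquad\gamma=1\quad(\kappa\ge8).
\end{equation}
For $4<\kappa<8$, notice that $B$, $E$ and $K$ have their equilibrium values to leading order, while the barrier does not. The fitted values of Ref.~\cite{HMG}, $\gamma=0.85$, $0.77$ and $0.65$ for $p=0.001$, $0.005$ and $0.01$, lie between the two extremes. Our constants are too crude, however, for the theorem to apply at such values of $p$.

\section{Survival of the Metastable Phase\label{lower}}

From now on $C$ denotes a constant which depends only on $\nu$ and may change from line to line. The constant $c$ is chosen last. It is so small that $B$ and $G$ are large and each power $G^C$ below is less than $e^{B/100}$. In particular $K\le G$ and $CK\ln G\le G/50$. Balls are taken in the maximum norm, and a \emph{slot} is a time interval $[i,i+1)$ with $i$ an integer.

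In this section we prove that $\tau\ge\tau_*e^{-CK\ln G}$.

\subsection{Subcritical Droplets\label{sub}}

Let $M=\lceil4G\rceil$, let $Q_y$ be the ball of radius $2M$ about $y$, and put $\zeta^y=\eta^{Q_y}$.

Call a family of rectangles \emph{separated} if their mutual lattice distances are at least three. No outside site then has two neighbors in their union. Two rectangles with semiperimeters $s,s'$ at lattice distance $d\le2$ fit in one of semiperimeter at most $s+s'+d-2$. Repeated merging thus makes any family separated without raising its total semiperimeter. In this subsection that total never exceeds $2K+3$, so no rectangle wraps around the torus.

We enclose $\zeta^y$ in a separated family $X$, of total semiperimeter $S$. When $X$ is empty, the next spontaneous mark in $Q_y$ starts an \emph{excursion}, with $X$ a single site and $S=2$. The excursion proceeds by steps until $X$ is empty again. In each step we select, by a fixed rule, a rectangle of $X$ and one of its shorter sides. We then wait for the first of two events:
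\begin{itemize}
\item The selected side is vacant. We delete it from $X$, and $S$ falls by at least one.
\item A slow mark falls in $Q_y$. If it occupies a site outside $X$, we add that site and merge. Then $S$ rises by at most two if the mark is spontaneous. Otherwise it rises by at most one, because the new site must touch $X$.
\end{itemize}

If the selected side has $m$ sites then, whatever the past,
\begin{equation}
\langle\text{duration of the step}\rangle\le2m^2e^{(m-1)E}.\label{erosion}
\end{equation}
To see this, number these sites $1,\dots,m$, and let $J$ be the last occupied one ($J=0$ if there is none). Without slow marks, $J$ can rise only by one, at rate at most $b_2$. It falls at rate at least $d_2$, and at least $1/2$ when $J=1$. Define $T_{m+1}=0$, $T_i=(1+b_2T_{i+1})/d_2$ for $2\le i\le m$, and $T_1=2(1+b_2T_2)$. Then $\sum_{i\le J}T_i$ has drift at most $-1$ during the step. Since $1+b_2T_i=\sum_{r=0}^{m-i+1}e^{rE}$ for $i\ge2$, each $T_i$ is at most $2me^{(m-1)E}$. This gives (\ref{erosion}).

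Put $\theta=\ln(96K^2|Q_y|)\le C\ln G$, and let $K'$ be the number of integers $k\ge0$ with $kE<B-\theta$. Thus $1\le K'\le K$. Let $n$ count the slow marks of the current excursion, including the first. We say that $y$ \emph{fails} as soon as $S\ge2K'+2$ or $n\ge M/2$, and we stop the construction there. Before failure $S\le2K+1$, so that $|\zeta^y|\le(K+1)^2$.

Write $k(s)=\lfloor s/2\rfloor-1$, and define
\begin{equation}
g'_k=\big[\min\{A-\theta-kE,\ 2(B-\theta-kE)\}\big]_+,\qquad
\phi(S)=\frac12\sum_{s=2}^{S-1}g'_{k(s)},\qquad Y=2^{S+n}e^{\phi(S)}.
\end{equation}
Consider a step which starts at $S$, and let $k=k(S)<K'$. Since $g'_k$ decreases with $k$,
\[
\phi(S+1)-\phi(S)\le B-\theta-kE,\qquad \phi(S+2)-\phi(S)\le A-\theta-kE .
\]
The selected side has $m\le k+1\le K$ sites. The probability that the step ends with a mark of a given kind is the rate of those marks times its mean duration. By (\ref{erosion}), this is at most $e^{\theta+kE-B}/48$ for slow marks, and $e^{\theta+kE-A}/48$ for spontaneous ones. The step therefore multiplies $Y$, on average, by at most
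\begin{equation}
\frac12+\frac4{48}+\frac8{48}=\frac34 .\label{contract}
\end{equation}

An excursion starts with $Y=8$. At failure $Y\ge e^{G-A-2K\theta}$. Indeed, $2^{M/2}\ge e^G$, while $\phi(2K'+2)=\sum_{k<K}g'_k$ and $g'_k\ge g_k-2\theta$. By the maximal inequality for supermartingales, an excursion fails with probability at most $8e^{A-G+2K\theta}$. Excursions start at rate at most $|Q_y|e^{-A}$, so that
\begin{equation}
P(y\text{ fails by time }t)\le\rho\equiv t\,e^{-G+C_1K\ln G}\label{rho}
\end{equation}
for a constant $C_1$.

Excursions are also short. If $1\le k=k(S)<K'$, then $\phi(S)\ge g'_0\ge B-\theta>kE$. Hence every step has mean duration at most $2K^2Y$. Summing with (\ref{contract}), an excursion stopped at failure has mean duration at most $64K^2$. Call $y$ \emph{active} in a slot if an unfailed excursion is in progress when the slot begins, or if a slow mark falls in $Q_y$ during it. Then
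\begin{equation}
P(y\text{ is active in a given slot})\le65K^2|Q_y|e^{-B}\le\delta\equiv G^5e^{-B}.\label{delta}
\end{equation}
Failure and activity of $y$ depend only on the marks in $Q_y$.

\subsection{Space--Time Clusters}

Take a process restricted to a finite set, and observe it up to some time. A \emph{life} is a site together with a maximal interval during which it is occupied. Two lives are linked if their sites are neighbors and their intervals overlap. A \emph{cluster} is a connected component of lives. Its \emph{size} is the larger of the numbers of rows and of columns that it meets. We need three facts, the last one for $L>4M+1$.

(C1) \emph{If all the sites of a cluster lie in $Q$, its lives are also occupied in $\eta^Q$.} During a life of the cluster, every occupied neighbor belongs to the cluster. By induction over the marks, the site has at least as many occupied neighbors in $\eta^Q$. Each birth, and each survival of a death mark, is thus reproduced there.

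(C2) \emph{A cluster of size greater than $r\ge1$ contains a cluster, observed up to a possibly earlier time, which has size greater than $r$ and lies in the ball of radius $r$ about one of its sites $y$.} Take the first birth which creates, within the given cluster, one of size greater than $r$. It occurs at a site $y$, and joins clusters of size at most $r$, each containing a neighbor of $y$.

(C3) \emph{A cluster of size greater than $M$ contains a site which has failed.} Apply (C2) with $r=M$. By (C1), the resulting cluster is occupied in $\zeta^y$. Being connected in time, it lies within one excursion. If $y$ has not failed, that excursion has fewer than $M/2$ slow marks. Merging their sites gives a separated family of total semiperimeter less than $M$, outside which nothing is born during the excursion. The cluster lies in one of these rectangles, which is a contradiction.

Given $t$, call a site \emph{calm} if the ball of radius $M$ about it never holds more than $(K+1)^2$ sites of $\eta$ up to time $t$. This is at most a quarter of the ball. It suffices to show that
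\begin{equation}
P(\text{the origin is calm})\ge0.9\qquad\text{for }t=\tau_*e^{-C_2K\ln G},\label{calm}
\end{equation}
with $C_2$ a large constant. In fact, averaging over balls shows that the occupied fraction up to time $t$ is at most $1/4$ plus the fraction of sites which are not calm. Markov's inequality then gives $\tau\ge0.6\,t$ for finite $L$. For $L=\infty$ the density stays below $0.35$, so that $\tau\ge t$.

If no site fails by time $t$, the origin is calm. For $L\le4M+1$ this holds because $\eta=\zeta^0$. Otherwise, by (C3), each cluster meeting the ball of radius $M$ lies in $Q_0$, and (C1) places it in $\zeta^0$. Hence (\ref{calm}) holds whenever $L^2\rho\le0.1$. This settles the case $\tau_*=e^G/L^2$.

\subsection{Large Systems}

Let now $\tau_*=e^{(G+B)/3}$, so that $e^{G/4}\le t\le e^{G/2}$. Define
\[
r=\lceil100\,t\sqrt\delta+10G\rceil,\qquad H=r(4M+1),\qquad n_0=\lceil10G\rceil,\qquad D=2n_0(2H+1).
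\]
Then $D\le G^6(1+te^{-B/2})\le e^{G/2}$. For $C_2$ large,
\[
D^2\rho\le2G^{12}e^{C_1K\ln G}\left(te^{-G}+t^3e^{-G-B}\right)\le10^{-3}.
\]
The previous paragraph thus covers $L\le3D$, and we assume $L>3D$.

Let $U$ be the ball of radius $M+\lceil60t\rceil+1$ about the origin. Let $U'$ be the set of sites within distance $D$ of $U$, so that $|U'|\le e^{2G}$. We exclude three events concerning the time interval $[0,t]$.

(\textit{a}) \emph{A chain of more than $60t$ marks, at successively neighboring sites and decreasing times, starts in $U'$.} The mean number of chains of $n$ marks from a given site is at most $(8t)^n/n!$, which is at most $e^{-n}$ for $n\ge60t$.

(\textit{b}) \emph{A ball of radius $D$ centered in $U$ holds $n_0$ failed sites $y$ with disjoint $Q_y$.} For a given ball, the probability is at most $(9D^2\rho)^{n_0}\le e^{-10G}$.

(\textit{c}) \emph{There is a ladder starting in $U'$.} A ladder is a sequence of sites $x_1,\dots,x_r$, active in slots $i_1\ge\dots\ge i_r$. Each site lies $4M+1$ lines beyond the previous one in a fixed lattice direction, and the absolute transverse displacements add up to at most $60t$. The sets $Q_{x_i}$ are disjoint. By (\ref{delta}), the probability for a given $x_1$ is at most
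\[
4\cdot2^r\binom{\lfloor60t\rfloor+r}{r}\binom{\lfloor t\rfloor+r}{r}\delta^r
\le4\left[120e^2\left(\sqrt\delta+t\sqrt\delta/r\right)^2\right]^r\le4e^{-10G}.
\]

These events have total probability less than $0.01$. We show that, in their absence, $\eta^U$ has no cluster of size greater than $D$.

Suppose it has one. By (C2) and (C1), there is a ball $Q$ of radius $D$, centered in $U$, such that a cluster of $\eta^Q$ meets more than $D$ consecutive rows (or columns, which is symmetric). These rows of $Q$ contain $2n_0$ disjoint bands of height $2H+1$. Applying (\textit{b}) to every second band, we find a band $\Sigma$ without failed sites. By (C3), all clusters of $\xi=\eta^\Sigma\subset\eta^Q$ have size at most $M$.

Call a site of $\eta^Q\setminus\xi$ a \emph{discrepancy}. A chain of linked lives of $\eta^Q$ crosses $\Sigma$. If there were never a discrepancy within $M$ rows of the middle row, a piece of this chain would give a cluster of $\xi$ of size greater than $M$. So there is such a discrepancy, and we trace it backward.

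Just before the mark which created a discrepancy at $x\in\Sigma$, the two processes agreed at $x$ and some neighbor of $x$ was a discrepancy. We move to such a neighbor and repeat. Off the middle row, we move away from that row only if there is no other choice. There is no discrepancy at time zero, so the path eventually leaves $\Sigma$ through its top or bottom.

When the path is forced outward from $x$, the site $x$ is active in the slot of that mark. To see this, suppose first that $\xi$ occupied $x$ or a neighbor just before the mark. The corresponding cluster lies in $Q_x$, so $\zeta^x$ was nonempty by (C1). As $x$ has not failed, it is active. In the remaining case $x$ was vacant in both processes and had exactly one occupied neighbor in $\eta^Q$. The mark was then slow, and again $x$ is active.

On the side where it exits, the path steps outward from each of the rows at distance $i(4M+1)$ from the middle, $i=1,\dots,r$. Take the first such step from each of these rows. By (\textit{a}), their sites form a ladder, which contradicts (\textit{c}).

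Finally, with probability at least $1-9D^2\rho\ge0.99$, no site fails within distance $D+M$ of the origin. By (C3), every cluster of $\eta^U$ meeting the ball of radius $M$ then has size at most $M$, and so lies in $\zeta^0$. Moreover $\eta=\eta^U$ in that ball up to time $t$, since a difference could be traced back along a chain excluded in (\textit{a}). This proves (\ref{calm}).

\section{Decay of the Metastable Phase\label{upper}}

We now prove that $\tau\le\tau_*e^{CK\ln G}$.

\subsection{Rectangles with Rounded Corners\label{tools}}

Put $N_*=\lceil G^3\rceil$ and $t_1=\lceil G^{11}\rceil$. All rectangles in this subsection and in the appendices have sides at most $\min(L,N_*)$. A rectangle is \emph{$W$--filled} if all its sites are occupied, except possibly in the four $W\times W$ squares at its corners. An integer $W\ge0$ is \emph{admissible} if $\max(W,1)E\ge40\ln G$.

A \emph{single} extension of a rectangle adds one line, that is, a row or a column. A \emph{double} extension adds two lines on the same side if $W\ge1$, and one row and one column if $W=0$. Appendix B proves the following.

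\medskip\noindent\textbf{Extension estimate.} \emph{Let $W$ be admissible, and let $R$ be $W$--filled at time zero, with shorter side $k+1\ge\max(2,20W)$. Let $R'$ be a single or a double extension of $R$, and put $b=b_1$ or $b=b_0$, respectively. Suppose that}
\begin{equation}
1\le s\le G^{-20}\exp\big(\min\{(k-2W)E,\,B\}\big).\label{s}
\end{equation}
\emph{Then, with probability at least $G^{-6}sb$, the process restricted to $R'$ makes $R'$ $W$--filled at an integer time not exceeding $s+t_1+2$.}

\medskip
The range (\ref{s}) is nonempty by admissibility.

Next, for an integer $4\le j\le j_*\equiv\lceil20G/B\rceil$, put
\[
W=jK,\qquad N_j=10j^2K,\qquad t_2=(j+1)t_1 .
\]
This $W$ is admissible. By (\ref{elem}), $20W\le N_j<N_*$ and $t_2\le G^{12}$. A \emph{cross} of $R$ is the union of $3W$ consecutive rows and $3W$ consecutive columns of $R$. It is \emph{interior} if none of these lines is a side of $R$.

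Appendix C defines when a rectangle $R$ and an integer time $u$ form a \emph{regular} pair. This depends only on the marks in $R\times[u,u+t_2]$, and has the following properties.

\medskip\noindent\textbf{Persistence estimate.} \emph{For a given site and a given $u$, the probability that some rectangle containing the site is irregular is at most $e^{-jB/2}$. Let $R$ have sides at least $N_j$. As long as $R$ and its subrectangles are regular:}

(P1) \emph{If a cross of $R$ is occupied at an integer time $u$, and $R$ has no defect during $[u,u+t_1]$, then $R$ is $W$--filled at time $u+t_1$.}

(P2) \emph{If $R$ has an occupied cross at every time in $[u,u+t_2]$, it is $W$--filled at an integer time in $(u,u+t_2]$.}

(P3) \emph{Once $R$ has been $W$--filled at an integer time, it has an occupied interior cross at all later times.}

\medskip
Let $R$ have sides at least $N_j$, and let $R'$ be a single extension. We say that the \emph{trial} $(R,R',u)$ succeeds if two things happen. First, $R$ has no defect during $[u-t_1,u]$. Second, the process restricted to $R'$, started at time $u$ from $R$ without its corner squares, makes $R'$ $W$--filled at an integer time up to $u+t_1+3$. A trial depends only on the marks in $R'\times[u-t_1,u+t_1+3]$. The extension estimate with $s=1$ gives
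\begin{equation}
P(\text{a trial succeeds})\ge G^{-7}e^{-B}.\label{trial}
\end{equation}
Suppose that regularity holds and that $R$ was $W$--filled at an integer time up to $u-t_1$. By (P3) and (P1), a successful trial then makes $R'$ $W$--filled in the actual process.

\subsection{Nucleation}

Let $N=\min(L,N_{j_*})$, and restrict the process to a square of side $N$. We build a droplet along a fixed increasing sequence of rectangles. Put $w=0$ if $E>40\ln G$, and $w=\lceil40\ln G/E\rceil$ otherwise. Then $w$ is admissible, $wE\le80\ln G$ and $20w\le K$.

We start with a seed. If $w=0$, the seed is a full $2\times2$ square. It can be made by two spontaneous marks on a diagonal and two further births. It can also be made by one spontaneous mark, two slow marks and one further birth. Prescribe these marks in successive quarters of a unit of time, and forbid death marks on the four sites. The seed then appears with probability at least $\pi_0=C^{-1}e^{-A-g_0}$.

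If $w\ge1$, the seed is a full $m\times(m+1)$ rectangle $R_0$, with $m=20w$. Consider the process restricted to $R_0$ and started full. Apply (\ref{erosion}) at most $2m+1$ times, noting that $e^{mE}\le G^{1600}$. For a suitable integer $t_0\le G^C$, with probability at least $1/2$ the process is empty at time $t_0$ and has met no slow mark or defect.

Along such a trajectory, jumps at sites with two occupied neighbors preserve the perimeter. Every other jump lowers it by at least two, so there are at most $2m+1$ of those. Among the two--neighbor jumps, deaths therefore outnumber births by at least $m(m+1)-(2m+1)>0$.

Now reverse the trajectory in time. Its probability density is the product of its jump rates and a holding factor, and the latter is unchanged. A two--neighbor death changes the product by $e^E$, a two--neighbor birth by $e^{-E}$, and any other jump by a factor of at least $e^{-\nu B}$. The process started empty is thus full at time $t_0$ with probability at least
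\[
\pi_0=\tfrac12e^{-\nu(2m+1)B}\ge e^{-CK\ln G},
\]
where we used $wB\le80K\ln G$.

In both cases $\pi_0\le e^{-B}$. Hence $\lceil e^B\rceil$ successive attempts produce a seed with probability at least $e^B\pi_0/2$.

From the first seed on, we apply the extension estimate with $W=w$ and the largest allowed $s$, which is at least $G^{-180}e^{\min(kE,B)}$. For $k<K$, we raise the shorter side from $k+1$ to $k+2$ by one double extension or by two single ones, whichever is cheaper. The successive shapes are $(k+1)\times(k+1)$ if $w=0$, and $(k+1)\times(k+2)$, up to rotation, if $w\ge1$. This stage succeeds with probability at least $G^{-C}e^{-g_k}$. For $k\ge K$, a single extension succeeds with probability at least $G^{-C}$. At most $320K$ of these lead to a square of side $\min(N,160K)$.

If $N>160K=N_4$, we continue with $j=4$ and $W=4K$. To each of the remaining single extensions we allot a time $\lceil G^{20}e^B\rceil$. By (\ref{trial}), this interval contains a successful trial except with probability $e^{-G}$. An irregular pair occurs during the whole stage with probability at most $G^Ce^Be^{-2B}$. The stage thus succeeds with probability at least $1/2$.

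Multiplying these bounds, we find a time $t_3\le G^Ce^B$, which we take to be an integer, such that
\begin{equation}
P(\text{the square is filled at an integer time up to }t_3)\ge e^{B-G-CK\ln G}.\label{nucl}
\end{equation}
Here ``filled'' means $w$--filled if $N\le160K$, and $4K$--filled otherwise. In either case more than half of the square is occupied. If $L\le N_{j_*}$, the square is the whole lattice. Repeating the attempt then gives $\tau\le e^{G+CK\ln G}$, which is the required bound because $L\le N_*$.

\subsection{Growth}

Let now $L>N=N_{j_*}$, and take $j=j_*$. Let $\Lambda_x$ be the translate by $x$ of a square of side $N$ which has the origin as a central site. Call $x$ \emph{infected} once $\Lambda_x$ has been $W$--filled at an integer time. Put $\ell=\lceil G^{12}e^{B/2}\rceil$.

With probability at least $0.99$, two statements hold within distance $e^G$ of the origin and up to time $e^{2G}$. The first is that all pairs are regular, because $j_*B/2\ge10G$. The second concerns every straight segment of $n\le\min(\ell,L)$ sites, every unit vector $\mathbf e$ normal to it, and every time interval of length $\ell^2/n$ starting at an integer. It states that some trial $(\Lambda_x,\Lambda_x\cup\Lambda_{x+\mathbf e},u)$, with $x$ in the segment, succeeds entirely within the interval. Indeed, at least
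\[
\frac{n}{2N}\cdot\frac{\ell^2}{4nt_1}\ge G^9e^B
\]
of these trials use disjoint sets of marks. By (\ref{trial}), they all fail with probability at most $e^{-G^2}$.

On this event, the infection obeys two rules. If $x$ is infected, a later successful trial toward $x+\mathbf e$ fills $\Lambda_x\cup\Lambda_{x+\mathbf e}$. An interior cross of this rectangle contains a cross of $\Lambda_{x+\mathbf e}$. By (P3) and (P2), $x+\mathbf e$ is infected within a further time $t_2$.

If instead a horizontal and a vertical neighbor of $x$ are both infected, the first supplies the columns of a cross of $\Lambda_x$ and the second its rows. Again $x$ is infected within a time $t_2$.

An infected segment of $n$ sites therefore infects each adjacent parallel segment within a time $\ell^2/n+nt_2+1$. Summing over $n$, one infected site produces an infected square of side $\min(\ell,L)$ within a time $G^Ce^B$. If this is not the whole lattice, the square then advances by one line in any direction within a time $G^Ce^{B/2}$. A site at distance $d$ is thus infected within a time $G^C(e^B+de^{B/2})$.

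Take $D_0=\min(L,e^{G/3-B/6})\ge N$. By (\ref{elem}),
\[
\tau_*=e^G/D_0^2,\qquad \tau_*\ge e^B,\qquad \tau_*\ge D_0e^{B/2}.
\]
At least $D_0^2/(4N^2)$ disjoint squares of side $N$ lie within distance $D_0$ of the origin. We apply (\ref{nucl}) independently to each of them, in successive periods of length $t_3$. With probability at least $0.99$, one is filled by time $\tau_*e^{CK\ln G}$, and the infection reaches the origin within a further time $G^C\tau_*$.

So there is an integer $t_+\le\tau_*e^{CK\ln G}$ such that the origin is infected by time $t_+-t_1$ with probability at least $0.98$. By (P3) and (P1), it is then occupied at time $t_+$, unless $\Lambda_0$ has a defect in the last $t_1$ units of time. Hence $P(0\in\eta_{t_+})\ge0.9$.

For $L=\infty$ this gives $\tau\le t_+$. For finite $L$, the magnetization at time $t_+$ is nonpositive with probability at least $0.8$. By monotonicity this holds from any initial state, so that $\tau\le t_+/0.8$. This completes the proof of (\ref{main}).

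\section{Conclusion\label{conc}}

For weak noise, the lifetime of the randomly perturbed Ising ferromagnet is fixed by three combinations of its rates, through eqs.~(\ref{G}) and (\ref{main}). Heating stabilizes the metastable phase because it speeds up the erosion of corners long before it competes with the random flips in creating layers. The barrier is lower than the classical one because a single random flip can create two layers, whereas layers are eroded one at a time.

Low--temperature barriers were already known to depend on the choice of rates among reversible dynamics \cite{Park}. In the present model the departure from the surface--bulk estimate persists at leading order in $1/|h|$, for arbitrarily large critical droplets.

The theorem does not give the prefactor of $\tau$. Neither does it cover the limit $h\to0$ at fixed $T$ and $p$, where the barrier may take a different form. These questions, and the case of free boundaries, are left open here.

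\section*{Appendix A: The Corners of a Droplet}

Consider a random Young diagram $\lambda\subset\{1,2,\dots\}^2$. Each addable cell is added at rate $d_2$, and each removable cell is removed at rate $b_2$. Driving two such chains with the same marks preserves inclusion. The width and the height of $\lambda$ are its \emph{arms}.

Suppose that initially both arms are at most $N_*$, and a given one is at most $a$. Then, for $u\ge0$ and $0\le n\le2N_*$,
\begin{equation}
P\big(\text{this arm is at least }n\text{ at some time in }[u,u+1]\big)\le
\begin{cases}G^7e^{-(n-a)E}&\text{always},\\ G^7e^{-nE}&\text{if }u\ge t_1.\end{cases}\label{arm}
\end{equation}

The proof uses a version of G\"artner's exponential transform \cite{Gartner}. By symmetry we may take the arm in the first coordinate, and we may assume $a\le N_*$ and $n\ge1$. Let $z_2=e^{1/N_*}$ and $z_1=e^E/z_2$. By (\ref{elem}), $z_1\ge z_2$. Put $\Phi=\sum_{(i,j)\in\lambda}z_1^iz_2^{j-1}$. Comparing coefficients, one finds
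\[
(z_1-1)(z_2-1)\Phi=z_1-\sum_{\text{addable}}z_1^iz_2^{j-1}+z_1z_2\sum_{\text{removable}}z_1^iz_2^{j-1}.
\]
Since $z_1z_2=b_2/d_2$, the drift of $\Phi$ is exactly $d_2z_1-\mu\Phi$. Here $d_2z_1\le1$ and
\[
\mu=b_2(1-1/z_1)(1-1/z_2)\ge1/(8N_*^2).
\]
It follows that $\langle\Phi_u\rangle\le eN_*^2e^{aE-\mu u}+8N_*^2$. Also, $\Phi_v+u+1-v$ is a nonnegative supermartingale for $v\in[u,u+1]$. An arm of length $n$ forces $\Phi\ge z_1^n\ge e^{nE-2}$. The probability in (\ref{arm}) is therefore at most $e^{2-nE}(\langle\Phi_u\rangle+1)$. Both bounds follow, the second because $\mu t_1\ge N_*E$.

Now place a diagram at each corner of a rectangle $R$, and let $V$ be their union. Addable cells are added at death marks with label at most $d_2$. Removable cells are removed at birth marks with label at most $b_2$. The diagrams are \emph{apart} if the largest width on the left plus the largest on the right is at most the width of $R$ minus two, and likewise for heights. While apart they use different marks. We may thus regard them as four independent chains, continued with auxiliary marks afterward.

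While the diagrams are apart, every site of $R\setminus V$ has its two inward neighbors in $R\setminus V$. It has a third neighbor there unless it is addable. A removable cell also has its two inward neighbors in $R\setminus V$. Checking one mark at a time, we conclude that
\begin{equation}
\eta\supset R\setminus V\quad\text{is preserved while the diagrams are apart and $R$ has no defect.}\label{compare}
\end{equation}
This also holds for the process restricted to any set containing $R$.

\section*{Appendix B: Adding Layers}

We prove the extension estimate. Let $x_*$ be a middle site of the outermost new line. For a double extension with $W=0$, let it instead be the new corner. Let $\sigma$ be the time of the first birth mark at $x_*$ with label at most $b$. This time is independent of the marks in $R$. Since $sb\le1$, one has $P(\sigma\le s)\ge sb/2$.

Start the four diagrams of $R$ from $W\times W$ squares. If they cease to be apart, two of them have arms at least $n$ and $k-n$, for some $0\le n\le k$. By (\ref{arm}), independence and (\ref{s}), this happens by time $s$ with probability at most
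\[
2s\cdot8(k+1)G^{14}e^{-(k-2W)E}\le16N_*G^{-6}.
\]
A defect occurs in $R$ by time $s$ with probability at most $N_*^2G^{-20}$. At time $\sigma$, some arm exceeds $2W$ with probability at most $8G^7e^{-(W+1)E}\le8G^{-33}$. Given $\sigma\le s$, therefore, with probability at least $1/2$ the rectangle $R$ is $2W$--filled at time $\sigma$. The mark then leaves $x_*$ occupied.

It remains to show that, from such a state, $R'$ is $W$--filled throughout $[\sigma+t_1+1,\sigma+t_1+2]$ with probability at least $G^{-5}$.

Suppose first that $W=0$, so that $d_2\le G^{-40}$. Except with probability $G^{-22}$, no death mark with label at most $d_2$ falls in $R'$ during the next $t_1+2$ units of time. Sites with two occupied neighbors then never die. With probability bounded below by an absolute constant, the first unit of time completes $x_*$ to a $2\times2$ block overlapping $R$. This needs at most two birth marks with labels at most $1/2$, and no death mark at the new sites. The rest of $R'$ then fills one site at a time, in mean time at most $4N_*\ll t_1$. This proves the claim.

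Suppose now that $W\ge1$, and draw the new lines as rows. In the first unit of time we complete $x_*$ to a central block, two sites wide, which spans the new rows. This needs at most three birth marks with labels at most $1/2$, in the right order, and no death mark on the block. It again has probability bounded below by an absolute constant. Independently, by (\ref{arm}) and (\ref{compare}), $R$ stays $3W$--filled during this unit with probability at least $1/2$.

We now use four diagrams in $R'$, for a time $t_1+1$. The two far from the new rows start as $3W\times3W$ squares. Each of the other two starts with one or two long rows, followed by $3W$ rows of length $3W$. The long rows have lengths $a$ and $a'$ in the two diagrams, where $a,a'\ge8W$ and $a+a'$ is the width of $R'$ minus two.

Except with probability $G^{-20}$, all of the following hold:
\begin{itemize}
\item $R'$ has no defect.
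\item All heights stay at most $6W$, and the two far widths at most $4W$.
\item In the two near diagrams, the third row stays at most $4W$ long.
\item All arms are at most $W$ during the last unit of time.
\end{itemize}
The last three items follow from (\ref{arm}) and $e^{-WE}\le G^{-40}$. For the third one, note that the rows from the third on are dominated by a free diagram started from a $3W\times3W$ square. If, in addition, the near widths never exceed $a$ and $a'$, the diagrams stay apart. Then (\ref{compare}) gives the claim.

To bound the probability of this last event, let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the first three row lengths of a near diagram. Put
\[
\varphi(i)=1-e^{-(a+1-i)E},\qquad f=\varphi(\lambda_1)\varphi(\lambda_2).
\]
One has $d_2[\varphi(i+1)-\varphi(i)]+b_2[\varphi(i-1)-\varphi(i)]=0$, so $f$ has zero drift when the first two rows move freely. When $\lambda_1=\lambda_2$, the contributions of the two suppressed moves cancel, by the same identity. When $\lambda_2=\lambda_3$, the second row cannot shrink. This lowers the drift by at most $e^{-(a+1-\lambda_3)E}$, which is at most $G^{-160}$ if $\lambda_3\le4W$.

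Stop when $\lambda_1=a+1$, when $\lambda_3>4W$, or at time $t_1+1$. Up to then $0\le f\le1$, and $f=0$ in the first case. Initially $f\ge(1-e^{-E})^2\ge4G^{-2}$, since $E\ge B/K\ge4/G$. By optional stopping, the width never exceeds $a$ with probability at least
\[
4G^{-2}-(t_1+1)G^{-160}-G^{-20}\ge G^{-2}.
\]
The two near diagrams are independent. All the requirements are thus met with probability at least $C^{-1}(G^{-4}-G^{-20})\ge G^{-5}$.

\section*{Appendix C: Persistence of Large Droplets}

Let $W=jK$ and $t_2=(j+1)t_1$, as in \S\ref{tools}. The pair $(R,u)$ is \emph{regular} if it meets two conditions:
\begin{itemize}
\item $R$ has at most $j$ defects during $[u,u+t_2]$.
\item Start the four diagrams of $R$ at time $u$, either from the complement of any cross or, if $R$ has sides at least $3W$, empty. In each case, no arm exceeds its initial value by $W$ or more up to time $u+t_2$, and all arms are at most $W$ at time $u+t_1$.
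\end{itemize}
Under the second condition the diagrams stay apart, because a cross has width $3W$.

A site lies in at most $N_*^4$ rectangles, and each has at most $N_*^2$ crosses. Moreover $WE\ge jB$ and $d_3\le e^{-B}$. By (\ref{arm}), the probability that one of these rectangles is irregular at time $u$ is at most
\[
G^Ce^{-jB}+N_*^4\left(N_*^2t_2e^{-B}\right)^{j+1}\le e^{-jB/2}.
\]

Property (P1) follows from the second condition and (\ref{compare}). For (P2), divide $[u,u+t_2]$ into $j+1$ intervals of length $t_1$. One of them has no defect, and (P1) applies to it.

For (P3), let $R$ be $W$--filled at time $u$. All its columns, except the first $W$ and the last $W$, are fully occupied. Since $N_j\ge2W+5W(j+1)$, they contain $j+1$ disjoint bands of width $5W$. One of these bands has no defect during $[u,u+t_2]$. Apply the second condition to this band, with empty diagrams. By (\ref{compare}), its central $3W$ columns stay occupied throughout the interval.

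The same argument applies to the rows, so that $R$ has an occupied interior cross during $[u,u+t_2]$. By (P2), it is $W$--filled again at a later integer time in this interval. Repeating the argument from that time proves (P3).

\end{document}
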